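\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proof}{\noindent{\it Proof}. }

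\title{\bf Archimedean $L$-factors and\\ Gauged Sigma Models on a Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct the interacting functional integral of a gauged linear sigma model on the space of holomorphic maps of a disk, for an arbitrary compact connected gauge group. It is a positive measure, obtained by renormalization from a Gaussian one. We prove that its total mass is a Mellin--Barnes integral of an Archimedean $L$-factor against the Whittaker--Plancherel measure, namely the hemisphere partition function with a Gaussian factor inserted. It follows that all such oscillating integrals are positive. For $GL_n$ we deduce that the Baxter operator of every Langlands $L$-factor preserves positivity, and that Whittaker functions have a positive branching law along every homomorphism $GL_n\to GL_N$. Finally, for every split real or complex group and every representation of the dual group, we obtain the Hecke operator whose eigenvalue is the $L$-factor as an average over Gaussian holomorphic disks. In particular the Archimedean basic functions of Braverman and Kazhdan are nonnegative.
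\end{abstract}

\section*{Introduction}

An unramified $L$-factor is the eigenvalue of a Hecke operator, and it is also a determinant attached to a representation $V$ of the dual group. Over a $p$-adic field this determinant is the character of the symmetric algebra of $V$. The Satake isomorphism and the formula of Shintani \cite{Sh} then express Hecke operators through multiplicities of representations, so the basic objects of the theory are positive because they count something \cite{Li}. Over $\R$ and $\C$ there is nothing to count. Gerasimov, Lebedev and Oblezin \cite{GLO} proposed to replace the symmetric algebra by the space of holomorphic maps of a disk to $V$, and the character by an equivariant symplectic volume. They showed that the $\zeta$-regularized volume is the Archimedean $L$-factor.

Their integral is Gaussian, and two questions were left for the future. The first is to treat nonlinear targets, for which the integral is no longer Gaussian. The second is to connect the space of disks with the automorphic construction. For the standard representation of $GL_n$ the Hecke operator is the Baxter operator of \cite{GLO2}, but there the two constructions are related only by the equality of the answers.

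The main source of nonlinear targets is the reduction of $V$ by a compact group $K$. Supersymmetric localization predicts that the disk partition function is then the integral of the $L$-factor of $V$ against the measure $d\sigma/\prod_\alpha\Gamma(i\alpha(\sigma))$ \cite{HR}, \cite{HO}. The same kind of formula arises from Givental's heuristic integral over holomorphic disks \cite{Gi1}, \cite{GI}, \cite{Ir}. In these works the functional integral is formal. If it is really a volume, the Mellin--Barnes integral must be positive, although its integrand oscillates. For a torus this follows from Euler's integral; see \cite{AFW} for the toric theory. For flag varieties it is explained by the totally positive part of the mirror \cite{Gi2}, \cite{Ch}. For general $(K,V)$ the proposed mirrors \cite{HR}, \cite{GS} do not have positive integrands, and we know of no earlier proof of positivity.

In this paper we construct the measure and prove the formula (Theorem \ref{main}). The field is a Gaussian holomorphic function on the disk. The interaction is the squared norm of the moment map of the loop group of $K$, and there is a Faddeev--Popov determinant. Both diverge, and their divergences cancel. The positivity of the Mellin--Barnes integral for every $K$ and $V$ follows (Theorem \ref{pos}). Applied to quivers, it gives the Archimedean counterpart of the positivity of all plethysm and branching multiplicities of $GL_n$ (Theorem \ref{toda}). Earlier statements of this kind concern particular representations and come from explicit integrals or geometric crystals \cite{GLO2}, \cite{OSZ}, \cite{Chh}.

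The second question is answered for all split groups by Theorem \ref{hecke}. The moment map sends a holomorphic disk to a coadjoint orbit of the dual group, and an orbit defines a positive Hecke operator. The average of these operators has the $L$-factor as its eigenvalue. This average is the basic function of the program of Braverman and Kazhdan \cite{BK}, which at Archimedean places has been defined by inverting the spherical transform \cite{Ge}, \cite{Lu}.

The proofs use several known ideas. Replacing the delta function of a moment map by a Gaussian is Witten's nonabelian localization \cite{Wi}, and we use it through the Thom form of Mathai and Quillen \cite{MQ}. We add to that form the cubic element familiar from \cite{Ko}, taken in a truncated loop algebra. This removes the terms of indefinite sign up to an error at the cutoff, and it is the step that makes the measure positive. The cutoff is removed by Nelson's method \cite{Ne}. The passage from complex to real groups in Section 4 is a formula of Flensted-Jensen \cite{FJ}.

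We should say what is not done. Our integral is over holomorphic maps, like the integral to which the theory of \cite{GLO} reduces once the bulk fields are integrated out. We do not construct the bulk two-dimensional gauge theory. The width $\eps$ of the Gaussian is arbitrary but positive; for $\eps=0$ the Mellin--Barnes integral may diverge. Theorem \ref{toda} is proved for $GL_n$ only, while the other theorems hold in all types.

The paper is organized as follows. Section 1 fixes notation. In Section 2 we construct the functional integral and calculate it. Section 3 treats Mellin--Barnes integrals and Baxter operators, and Section 4 treats Hecke operators. Section 5 lists some open problems. The Appendix contains the facts about Gaussian integrals that we need.

\section{$L$-factors and Mellin--Barnes integrals}

Let $K$ be a compact connected Lie group. Put $\fp=i\,{\rm Lie}(K)$ and $\fg=\fp\otimes\C$, and let $\ft\subset\fp$ be a Cartan subspace. Fix an invariant Euclidean product $(\,,)$ on $\fp$ and extend it bilinearly to $\fg$. Let $x\mapsto x^*$ be the antilinear involution of $\fg$ fixing $\fp$, and put $|x|^2=(x,x^*)$. Let $e_a$ be an orthonormal basis of $\fp$ and $C=\sum_ae_a^2$ the Casimir element.

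Let $(\rho,V)$ be a finite-dimensional unitary representation of $K$. The Hermitian product $\la\,,\ra$ is antilinear in the first argument, and the operators $t_a=\rho(e_a)$ are Hermitian. Let $s$ be a positive definite operator on $V$ commuting with $K$, for example a positive number. For $\sigma\in\ft$ we have
$$
\det{}_V\Gamma(s+i\rho(\sigma))=\prod_\theta\Gamma(s_\theta+i\theta(\sigma)),
$$
where $\theta$ runs over the weights of $V$ with multiplicity and $s_\theta$ are the corresponding eigenvalues of $s$. If $K$ is the compact form of a Langlands dual group, this is the $L$-factor of a spherical representation, up to an exponential factor and a rescaling of variables; see \eqref{LF}.

For $\eps>0$ and a central element $\zeta\in\fp$ consider
\begin{equation}\label{MB}
\int_\ft e^{-\eps|\sigma|^2/2+i(\zeta,\sigma)}\,
\frac{\prod_\theta\Gamma(s_\theta+i\theta(\sigma))}{\prod_\alpha\Gamma(i\alpha(\sigma))}\,d\sigma ,
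\end{equation}
where $\alpha$ runs over all roots of $K$. For $\eps=0$ this is the hemisphere partition function of \cite{HR} with the trivial brane and vanishing theta angle. We have $\Gamma(ix)^{-1}\Gamma(-ix)^{-1}=x\sinh(\pi x)/\pi$. Hence, by the Weyl integration formula, \eqref{MB} is a positive multiple of
\begin{equation}\label{Z}
Z=\Big(\frac{\eps}{2\pi}\Big)^{\dim\fp/2}\int_\fp e^{-\eps|\sigma|^2/2+i(\zeta,\sigma)}\,J(\sigma)\,
\frac{\det_V\Gamma(s+i\rho(\sigma))}{\det_V\Gamma(s)}\,d\sigma .
\end{equation}
Here
$$
J(\sigma)=\prod_{k\ge1}\det{}_\fg\Big(1+\frac{i\ad\sigma}{k}\Big),\qquad
J|_\ft=\prod_{\alpha>0}\frac{\sinh\pi\alpha}{\pi\alpha}.
$$

Below, $A\lesssim B$ means $A\le{\rm const}\cdot B$. Here and in the constants $c,C_0,C_1,\dots$ we allow dependence on $K,V,s,\zeta,\eps$, but not on the cutoff.

\section{Mellin--Barnes integral via gauged sigma model}

\subsection{Gauged linear sigma model on a disk}

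Let $\vp_0,\vp_1,\dots$ be independent random vectors in $V$, where $\vp_j$ has density proportional to $\exp(-\la\vp_j,(s+j)\vp_j\ra)$. Its covariance $c_j=(s+j)^{-1}$ commutes with all $t_a$. The series $\vp(z)=\sum\vp_jz^j$ is almost surely a holomorphic map of the open unit disk to $V$. We write $\E$ for the expectation.

For functions on the circle $|z|=1$, the symbols $(\,,)$ and $\la\,,\ra$ include the average over the circle. A loop $\xi$ in $\fg$ is called real if it takes values in $\fp$, and then $\|\xi\|^2=(\xi,\xi)$. Fix a cutoff $m\ge2$ and put $\vp^{(m)}=\sum_{j\le m}\vp_jz^j$. The moment map of the loop group is the real loop
$$
\mu=\sum_{|k|\le m}\mu_kz^k,\qquad
\mu_k=\sum_a\sum_{j=0}^{m-k}\la\vp_j,t_a\vp_{j+k}\ra\,e_a\quad(k\geq 0),\qquad \mu_{-k}=\mu_k^* .
$$
It satisfies $(\mu,\xi)=\la\vp^{(m)},\rho(\xi)\vp^{(m)}\ra$ for every loop $\xi$.

Let $\tau\in\fp$ be the central element with $(\tau,\sigma)=\tr_V\rho(\sigma)$. The difference $\mu_0-\tau\log m$ converges in $L^2$ to a random element $\mu_\infty\in\fp$, with error $O(m^{-1/2})$. Indeed, $\mu_0$ is a sum of independent terms with means $\tau/j+O(j^{-2})$ and variances $O(j^{-2})$. Let $\lambda\in\ft_\C$ satisfy $s+\rho({\rm Re}\,\lambda)>0$. Euler's product for $\Gamma$ gives
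\begin{equation}\label{free}
\E\,e^{-(\lambda,\mu_\infty)}=\lim_{m\to\infty}m^{\tr\rho(\lambda)}\prod_{j=0}^m\frac{\det(s+j)}{\det(s+j+\rho(\lambda))}
=\frac{\det_V\Gamma(s+\rho(\lambda))}{\det_V\Gamma(s)} .
\end{equation}
The integrands are uniformly integrable because the condition on $\lambda$ is open. Formula \eqref{free} is the probabilistic form of the main theorem of \cite{GLO}.

We now gauge the model. Let $P_-$ be the projection to the negative Fourier modes. For $p=(a,k)$ with $k\ge1$ put
$$
u_p=\frac{e_az^k}{\sqrt{\eps k}},\qquad u_p^*=\frac{e_az^{-k}}{\sqrt{\eps k}} .
$$
Define the Gram matrix $M_{pq}=\la P_-\rho(u_q^*)\vp,P_-\rho(u_p^*)\vp\ra$. For $p=(a,k)$ and $q=(b,l)$,
\begin{equation}\label{M}
M_{pq}=\frac1{\eps\sqrt{kl}}\sum_{r=1}^{\min(k,l)}\la t_b\vp_{l-r},t_a\vp_{k-r}\ra .
\end{equation}
Let $M_m\ge0$ be its block with $k,l\le m$. Put $\zeta_m=\zeta+\tau\log m$. The regularized density of the gauged model is
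\begin{equation}\label{Im}
I_m=\exp\Big(-\frac{\|\mu-\zeta_m\|^2}{2\eps}\Big)\,\det(1+M_m)>0 .
\end{equation}
The first factor confines the boundary of the disk near the level set $\mu=\zeta_m$, whose quotient by $K$ is the target space. The second is the Faddeev--Popov determinant of the holomorphic gauge transformations.

\begin{te}\label{main}
Suppose that $\rho(e)$ is positive definite for some central $e\in\fp$. Then for every $\eps>0$ and every central $\zeta$ the functions $I_m$ converge in $L^p$, for all $p<\infty$, to a function $I$ that is almost surely strictly positive. Moreover
\begin{equation}\label{formula}
\E\,I=\exp\Big(\frac{\pi^2}{12\eps}\big(2\tr_VC-\tr_\fg C\big)\Big)\,Z,
\end{equation}
where $Z$ is the Mellin--Barnes integral \eqref{Z}.
\end{te}

\proof Consider the finite-dimensional integral
\begin{equation}\label{Zm}
Z_m=\Big(\frac{\eps}{2\pi}\Big)^{\dim\fp/2}\int_\fp e^{-\eps|\sigma|^2/2+i(\zeta_m,\sigma)}
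\prod_{k=1}^m\det{}_\fg\Big(1+\frac{i\ad\sigma}k\Big)\prod_{j=0}^m\frac{\det(s+j)}{\det(s+j+i\rho(\sigma))}\,d\sigma .
\end{equation}
Its integrand converges to that of \eqref{Z} and is dominated by $e^{-\eps|\sigma|^2/2}J(\sigma)$. Thus $Z_m\to Z$. The statements about $I_m$ are proved in Proposition \ref{ren}. Proposition \ref{exact} writes $Z_m$ as an expectation, and Proposition \ref{edge} finds its limit, which gives \eqref{formula}. $\Box$

\begin{rem}
The constant can be checked on $V=0$, where $I=1$. Let $\delta$ be the half-sum of the positive roots of $K$. Then $J(\sigma)$ is the average of $e^{2\pi(\xi,\sigma)}$ over the orbit of $\delta$, so $Z=e^{2\pi^2|\delta|^2/\eps}$. In this case \eqref{formula} is the formula $\tr_\fg C=24|\delta|^2$ of Freudenthal and de Vries.
\end{rem}

\subsection{Calculation at finite cutoff}

Two more matrices occur at finite cutoff. Both are indexed by $p=(a,k)$ and $q=(b,l)$ with $k,l\le m$. Let $P_{>m}$ be the projection to the modes above $m$. The first matrix is the Gram matrix
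\begin{equation}\label{Mprime}
M'_{pq}=\la P_{>m}\rho(u_p)\vp^{(m)},P_{>m}\rho(u_q)\vp^{(m)}\ra
=\frac1{\eps\sqrt{kl}}\sum_{r=1}^{\min(k,l)}\la t_a\vp_{m+r-k},t_b\vp_{m+r-l}\ra .
\end{equation}
For the second, let $\nu$ be a random real loop with modes $m<|k|\le2m$. We take it independent of $\vp$, with density proportional to $e^{-(\nu,\nu)/2}$, and let $\E$ include the average over $\nu$. Define the skew-symmetric matrix
\begin{equation}\label{B}
B_{pq}=\sqrt\eps\,(\nu,[u_p,u_q])=\frac{(\nu,[e_a,e_b]z^{k+l})}{\sqrt{\eps kl}} .
\end{equation}
For a Hermitian matrix $A$ and a skew-symmetric matrix $B$ define the Berezin integral
\begin{equation}\label{P}
\CP(A,B)=\int d\bar\chi\,d\chi\,\exp\big(\bar\chi A\chi+\tfrac12\chi B\chi-\tfrac12\bar\chi\bar B\bar\chi\big),\qquad\CP(1,0)=1 .
\end{equation}
By Lemma \ref{ber} it is positive whenever $A>0$. This depends on the minus sign in \eqref{P}.

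\begin{prop}\label{exact}
The following identity holds:
\begin{equation}\label{exactf}
Z_m=\E\Big[\exp\Big(-\frac{\|\mu-\zeta_m\|^2}{2\eps}\Big)\,\CP(1+M_m-M',B)\Big].
\end{equation}
\end{prop}

\proof Let $W$ be the space of $V$-valued polynomials of degree at most $m$. In this proof $\vp\in W$, and $\bar\vp X\vp$ means $\la\vp,X\vp\ra$. Introduce odd partners $\psi,\bar\psi$ of $\vp,\bar\vp$. Introduce also a real loop $h$ with modes $0<|k|\le m$, and its odd partner
$$
\chi=\chi_++\chi_-,\qquad\chi_+=\sum_p\chi^pu_p,\qquad\chi_-=\sum_p\bar\chi^pu_p^* .
$$
We write $\chi_k$ for the Fourier coefficients of $\chi$. For a loop $\xi$ let $T_\xi$ be the compression of $\rho(\xi)$ to $W$.

Fix $\sigma\in\fp$ and put $\CL=s+z\partial_z+i\rho(\sigma)$ and $\CD=z\partial_z+i\ad\sigma$. Then $[\CL,T_\xi]=T_{\CD\xi}$, and $\CD$ is a derivation of the loop algebra that is skew for $(\,,)$. Define an odd derivation $\sQ$ by
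$$
\sQ\vp=\psi,\quad\sQ\psi=\CL\vp,\qquad\sQ\bar\vp=\bar\psi,\quad\sQ\bar\psi=-\bar\vp\CL,\qquad\sQ\chi=h,\quad\sQ h=\CD\chi .
$$
By the properties just listed, $\sQ^2$ annihilates each term of
$$
\Psi_t=\bar\psi\vp-\frac\eps2(\chi,h)-it\Big(\bar\vp T_\chi\vp+\frac\eps6(\chi,[\chi,\chi])\Big),\qquad t\in\R .
$$
We have
\begin{equation}\label{action}
\sQ\Psi_t=-\bar\vp\CL\vp-\bar\psi\psi-\frac\eps2(h,h)+\frac\eps2(\chi,\CD\chi)
-it\Big(\bar\psi T_\chi\vp-\bar\vp T_\chi\psi+\big(h,\mu+\tfrac\eps2[\chi,\chi]\big)\Big),
\end{equation}
and
\begin{equation}\label{chiD}
\frac\eps2(\chi,\CD\chi)=\eps\sum_{k=1}^m(\chi_{-k},(k+i\ad\sigma)\chi_k)=\sum_p\bar\chi^p\chi^p-\frac{i\eps}2(\sigma,[\chi,\chi]).
\end{equation}

The function $e^{\sQ\Psi_t}$ has Gaussian decay in $\vp$ and $h$. The vector field $\sQ$ has zero divergence, so
$$
\partial_t\int e^{\sQ\Psi_t}=\int\sQ\big(\partial_t\Psi_t\,e^{\sQ\Psi_t}\big)=0 .
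$$
Normalize the measure so that the integral equals $1$ for $t=0$, $\sigma=0$. Evaluating at $t=0$, we see that $\int e^{\sQ\Psi_t}$ is the product of determinants in \eqref{Zm}. We substitute the expression with $t=1$ into \eqref{Zm} and integrate in a different order.

First integrate over $\psi,\bar\psi$. The result is $\exp(\bar\vp T_\chi T_\chi\vp)$. The projection to $W$ is $1-P_--P_{>m}$, and $\rho(\chi)^2=\frac12\rho([\chi,\chi])$. Therefore
\begin{align}
\bar\vp T_\chi T_\chi\vp&=\tfrac12(\mu,[\chi,\chi])-\bar\vp\rho(\chi_+)P_-\rho(\chi_-)\vp-\bar\vp\rho(\chi_-)P_{>m}\rho(\chi_+)\vp\nonumber\\
&=\tfrac12(\mu,[\chi,\chi])+\sum_{p,q}\bar\chi^p(M_{pq}-M'_{pq})\chi^q .\label{psi}
\end{align}

Next, by \eqref{action} and \eqref{chiD}, the variables $\sigma$ and $h$ enter only through $\xi=\sigma+h$. This is an arbitrary real loop with modes $|k|\le m$. Let $\Pi$ be the projection to these modes. The terms containing $\xi$ are
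$$
-\frac\eps2(\xi,\xi)-i\big(\xi,\;\mu-\zeta_m+\tfrac\eps2\Pi[\chi,\chi]\big).
$$
Since $\Pi\mu=\mu$ and $\zeta_m$ is central, integration over $\xi$ gives the exponential of
\begin{equation}\label{xi}
-\frac{\|\mu-\zeta_m\|^2}{2\eps}-\frac12(\mu,[\chi,\chi])-\frac\eps8(\Pi[\chi,\chi],\Pi[\chi,\chi]).
\end{equation}
The middle term cancels the first term of \eqref{psi}.

Finally, $([\chi,\chi],[\chi,\chi])=0$ by the Jacobi identity. So in the last term of \eqref{xi} we may replace $\Pi$ by $1-\Pi$ and change the sign. Its exponential is then the average over $\nu$ of $\exp(\frac{\sqrt\eps}2(\nu,[\chi,\chi]))$. The loop $[\chi_+,\chi_-]$ has no modes in common with $\nu$, and $[u_p^*,u_q^*]=-[u_p,u_q]^*$. Hence
$$
\frac{\sqrt\eps}2(\nu,[\chi,\chi])=\frac12\sum_{p,q}B_{pq}\chi^p\chi^q-\frac12\sum_{p,q}\bar B_{pq}\bar\chi^p\bar\chi^q .
$$
The remaining integral over $\chi$ is $\CP(1+M_m-M',B)$. The weight left for $\vp$ is the Gaussian weight that defines $\E$. $\Box$

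\subsection{Renormalization}

Write $I_m=e^{-S_m}\det_2(1+M_m)$, where $\det_2(1+X)=\det(1+X)e^{-\tr X}$ and
$$
S_m=\frac{\|\mu-\zeta_m\|^2}{2\eps}-\tr M_m,\qquad
\tr M_m=\frac1\eps\sum_{0\le j<k\le m}\frac{\la\vp_j,C\vp_j\ra}k .
$$

\begin{lem}\label{stab}
Under the assumption of Theorem \ref{main}, for all $\vp$ and all $m\geq2$,
$$
-\frac{\|\mu-\zeta_m\|^2}{2\eps}+\tr M_m+\tr M'\le C_0\log^2m .
$$
\end{lem}

\proof Put $N=\sum_{j\le m}\la\vp_j,\vp_j\ra$. Pairing $\mu_0-\zeta_m$ with $e$ gives $\|\mu-\zeta_m\|\ge cN-C_1\log m$. By \eqref{M} and \eqref{Mprime} both traces are $\lesssim N\log m$. It remains to maximize over $N\ge0$. $\Box$

\begin{prop}\label{ren}
The operator $M$ is almost surely Hilbert--Schmidt, and $S_m$ converges in $L^2$ to a function $S$. Under the assumption of Theorem \ref{main}, $I_m$ converges to $I=e^{-S}\det_2(1+M)$ in every $L^p$ with $p<\infty$, and $I>0$ almost surely.
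\end{prop}

\proof The mean of $M_{pq}$ vanishes for $k\ne l$ and is $O(k^{-1}\log(k+1))$ for $k=l$. By \eqref{M}, the sum of the variances of all entries is
$$
\lesssim\sum_{r\ge1}\Big(\sum_{k\ge r}\frac1{k(k-r+1)}\Big)^2\lesssim\sum_{r\ge1}\frac{\log^2(r+1)}{r^2}<\infty .
$$
Thus $\E\|M\|^2_\HS<\infty$. Almost surely $M_m\to M$ in the Hilbert--Schmidt norm, and so $\det_2(1+M_m)\to\det_2(1+M)\in(0,1]$.

We have $\|\mu-\zeta_m\|^2=|\mu_0-\zeta_m|^2+2\sum_{k=1}^m|\mu_k|^2$. Wick's formula gives
$$
\eps S_m=\tfrac12|\mu_0-\zeta_m|^2+S^{(4)}_m+S_m^{(2)}+S_m^{(0)},
$$
where colons denote Wick ordering and
\begin{align*}
S_m^{(4)}&=\sum_a\sum_{k=1}^m\sum_{j,l=0}^{m-k}:\!\la\vp_j,t_a\vp_{j+k}\ra\la\vp_{l+k},t_a\vp_l\ra\!:\,,\\
S_m^{(2)}&=\sum_{j=0}^m:\!\la\vp_j,C\gamma_{j,m}\vp_j\ra\!:\,,\qquad
\gamma_{j,m}=\sum_{l<j}c_l+\sum_{l=j+1}^m\Big(c_l-\frac1l\Big),\\
S_m^{(0)}&=\sum_{0\le j<l\le m}\tr_V\Big(Cc_j\Big(c_l-\frac1l\Big)\Big).
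\end{align*}
The terms $-1/l$ come from $\tr M_m$. They cancel the divergences, because $c_l-1/l=O(l^{-2})$.

Let $n>m$. In each monomial of $S_n^{(4)}-S_m^{(4)}$ the two holomorphic indices have the same sum $r$ as the two antiholomorphic ones, and $r>m$. Hence
$$
\E\big|S_n^{(4)}-S_m^{(4)}\big|^2\lesssim\sum_{r>m}\Big(\sum_{i+j=r}\frac1{(i+1)(j+1)}\Big)^2\lesssim\frac{\log^2m}m .
$$
The same bound holds for $S^{(2)}$, since $\gamma_{j,n}=O(\log(j+2))$ and $\gamma_{j,n}-\gamma_{j,m}=O(1/m)$ for $j\le m$. Also $S_n^{(0)}-S_m^{(0)}=O(m^{-1}\log m)$. The quantity $\mu_0-\zeta_m$ converges with error $O(m^{-1/2})$ in $L^2$, hence in $L^4$ by \eqref{hyper}. Altogether
$$
\|S_n-S_m\|_{L^2}\lesssim m^{-1/3}\qquad(n>m).
$$
So $S_m$ converges in $L^2$, and $I_m\to I$ in probability.

By Lemma \ref{stab}, $S_m\ge-C_0\log^2m$. Together with \eqref{hyper} this gives, for $n>m$,
$$
\Prob(S_n<-C_0\log^2m-1)\le\Prob(|S_n-S_m|>1)\lesssim\exp(-cm^{1/6}).
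$$
For $n\le m$ the left side is zero. Summing over $m$, we get $\sup_n\E\,e^{-pS_n}<\infty$ for every $p>0$. Since $0<I_n\le e^{-S_n}$, the convergence holds in every $L^p$. $\Box$

\subsection{Contribution of the cutoff}

The matrices $M'$ and $B$ tend to zero in operator norm, but each leaves a finite factor. Put
$$
r_k=\sum_{m-k<l\le m}\frac1{kl}\qquad(1\le k\le m).
$$
Treating $k\le m/2$ and $k>m/2$ separately, we get $r_k\lesssim m^{-1}\log m$. The sum $\sum_kr_k$ increases by $1/m^2$ when $m-1$ is replaced by $m$. Therefore
\begin{equation}\label{r}
\sum_kr_k\to\frac{\pi^2}6,\qquad\sum_kr_k^2\lesssim\frac{\log m}m .
\end{equation}

\begin{lem}\label{small}
As $m\to\infty$ we have, in probability,
$$
\|M'\|_\HS\to0,\qquad\tr M'\to\frac{\pi^2}{6\eps}\tr_VC,\qquad
\|B\|_\op\to0,\qquad\|B\|_\HS^2\to\frac{\pi^2}{6\eps}\tr_\fg C .
$$
Moreover $\Prob(\|M'\|_\HS>\frac12)\lesssim\exp(-cm^{1/3})$, and $\limsup_m\E\exp(p\|B\|^2_\HS)<\infty$ for every $p$.
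\end{lem}

\proof The mean of $M'_{pq}$ vanishes for $k\ne l$ and is $O(r_k)$ for $k=l$. The sum of the variances is
$$
\lesssim\sum_{r=1}^m\Big(\sum_{k=r}^m\frac1{k(m+r-k)}\Big)^2\lesssim\frac{\log^2m}m .
$$
Thus the quartic polynomial $\|M'\|_\HS^2$ has mean $O(m^{-1}\log^2m)$, and \eqref{hyper} gives the tail bound. Further,
$$
\tr M'=\eps^{-1}\sum_{j=1}^mjr_j\la\vp_j,C\vp_j\ra .
$$
By \eqref{r} its mean tends to $\pi^2\tr_VC/6\eps$ and its variance tends to zero.

By \eqref{B},
$$
\|B\|_\HS^2=\sum_{j=m+1}^{2m}w_j\sum_{a,b}|(\nu_{-j},[e_a,e_b])|^2,\qquad
w_j=\sum_{\substack{k+l=j\\k,l\le m}}\frac1{\eps kl}\lesssim\frac{\log m}m .
$$
The $\nu_{-j}$ are independent standard complex Gaussian vectors in $\fg$. We have $\sum w_j=\eps^{-1}\sum r_k$ and $\sum_{a,b}|[e_a,e_b]|^2=\tr_\fg C$. So $\|B\|^2_\HS$ is a sum of independent exponential variables whose means tend to zero uniformly and add up to $\pi^2\tr_\fg C/6\eps+o(1)$. This gives the limit and the exponential moments.

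In Wick's formula for $\E\tr(B^*B)^2$ there are two pairings. Each forces two of the four mode indices to coincide and contributes $O(\sum r_k^2)$. Hence $\E\|B\|_\op^4\to0$. $\Box$

\begin{prop}\label{edge}
Under the assumption of Theorem \ref{main}, the right side of \eqref{exactf} converges to
$$
\exp\Big(\frac{\pi^2}{12\eps}(\tr_\fg C-2\tr_VC)\Big)\,\E\,I .
$$
\end{prop}

\proof Put $A=1+M_m-M'$, and let $\Omega$ be the event $\|M'\|_\HS\le\frac12$. By Lemmas \ref{ber}(i) and \ref{stab}, the integrand of \eqref{exactf} is at most $\exp(C_0\log^2m+\frac12\|B\|^2_\HS)$ in absolute value. Since $B$ is independent of $\vp$, Lemma \ref{small} shows that the complement of $\Omega$ contributes $O(\exp(C_0\log^2m-cm^{1/3}))$. This tends to zero.

On $\Omega$ we have $A\ge\frac12$. By Lemma \ref{ber}(ii) the integrand is $I_mR_m$, where
$$
R_m=\det(1-M'')\,\det(1+\tilde B^*\tilde B)^{1/2},
$$
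$$
M''=(1+M_m)^{-1/2}M'(1+M_m)^{-1/2},\qquad\tilde B=(A^{-1/2})^TBA^{-1/2}.
$$
In particular $0<R_m\le\exp(2\|B\|_\HS^2)$ on $\Omega$.

All limits below are in probability. We have $\|M''\|_\HS\le\|M'\|_\HS\to0$ and
$$
|\tr M''-\tr M'|=|\tr(M'M_m(1+M_m)^{-1})|\le\|M'\|_\HS\|M\|_\HS\to0 .
$$
Hence $\det(1-M'')\to\exp(-\pi^2\tr_VC/6\eps)$. Also $\|A^{-1/2}-1\|_\HS\lesssim\|A-1\|_\HS\le\|M\|_\HS+\frac12$, so
$$
\|\tilde B-B\|_\HS\lesssim(1+\|M\|_\HS)\,\|B\|_\op\to0 .
$$
Thus $\|\tilde B\|_\op\to0$, and $\|\tilde B\|_\HS$ has the same limit as $\|B\|_\HS$. It follows that $\det(1+\tilde B^*\tilde B)^{1/2}\to\exp(\pi^2\tr_\fg C/12\eps)$.

So $R_m1_\Omega$ converges in probability to the stated constant. For large $m$ it is bounded in $L^4$, and hence it converges in $L^2$. Since $I_m\to I$ in $L^2$, the claim follows. $\Box$

\section{Positivity and Baxter operators}

\subsection{Positivity of Mellin--Barnes integrals}

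The assumption on the center in Theorem \ref{main} is not needed for the following consequence.

\begin{te}\label{pos}
For every compact connected group $K$, every representation $V$, and all $s>0$, $\eps>0$ and central $\zeta$, the integral \eqref{MB} is strictly positive. If it converges absolutely for $\eps=0$, then its value at $\eps=0$ is nonnegative.
\end{te}

\proof Let $F(u)$, $u\in\R$, be the integral \eqref{MB} with $s$ replaced by $s+iu$. This function is continuous and bounded. The Fourier transform of $e^{-\eps u^2/2}F(u)$ is the integral \eqref{MB} for the group $K\times U(1)$, where $U(1)$ acts on $V$ by scalars. By Theorem \ref{main} this transform is positive everywhere. A continuous integrable function with positive Fourier transform is positive at the origin, so $F(0)>0$. The last claim follows by dominated convergence. $\Box$

\subsection{Baxter operators and branching of Whittaker functions}

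Let $\Psi^{(n)}_\lambda(x)$, with $\lambda,x\in\R^n$, be the class one Whittaker function of $GL_n(\R)$, normalized as an eigenfunction of the Toda chain. We use three known facts; all of them are collected in \cite{OC}. Put
$$
s_k(\sigma)=\frac1{(2\pi)^kk!}\prod_{a\ne b}\frac1{\Gamma(i\sigma_a-i\sigma_b)},\qquad\sigma\in\R^k .
$$
\begin{enumerate}
\item The transform $\hat u(\lambda)=\int u(x)\overline{\Psi^{(n)}_\lambda(x)}\,dx$ is unitary from $L^2(\R^n)$ onto the symmetric functions in $L^2(\R^n,s_n(\lambda)d\lambda)$.
\item $|\Psi^{(n)}_\lambda(x)|\le\Psi^{(n)}_0(x)$, by Givental's integral \cite{Gi2}.
\item The formula of Kharchev and Lebedev \cite{KL} holds:
\begin{equation}\label{KL}
\Psi^{(n)}_\lambda(x)=c(x)\int e^{i\sum_{k=1}^nx_{n+1-k}(\Sigma_k-\Sigma_{k-1})}
\prod_{k=1}^{n-1}s_k(\sigma_k)\prod_{a,b}\Gamma(1+i\sigma_{k+1,a}-i\sigma_{k,b})\,d\sigma_k .
\end{equation}
Here $\sigma_k\in\R^k$, $\sigma_n=\lambda$, $\Sigma_k=\sum_a\sigma_{k,a}$ and $\Sigma_0=0$. The factor $c(x)>0$ comes from the shifts of the contours.
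\end{enumerate}

For a bounded symmetric function $f$ on $\R^n$, let $\mathcal Q_f$ be the operator on $L^2(\R^n)$ that multiplies $\hat u$ by $f$. Its eigenfunctions are the Whittaker functions, with eigenvalues $f(\lambda)$. For $f(\lambda)=\prod_a\Gamma(s+i\lambda_a)$ it is, up to normalization, the Baxter operator of \cite{GLO2}.

\begin{te}\label{toda}
Let $\rho:GL_n(\C)\to GL_N(\C)$ be any algebraic representation, with weights $\theta_1,\dots,\theta_N$. Let $f$ be one of the functions
$$
f(\lambda)=\prod_{j=1}^N\Gamma(s+i\theta_j(\lambda)),\quad s>0,\qquad\text{or}\qquad
f(\lambda)=\Psi^{(N)}_{(\theta_1(\lambda),\dots,\theta_N(\lambda))}(X),\quad X\in\R^N .
$$
Then $\mathcal Q_f$ takes nonnegative functions to nonnegative functions.
\end{te}

\proof We first check that the integral of the absolute value in \eqref{KL} grows at most polynomially in $\lambda$. Put $D(\sigma)=\sum_{a<b}|\sigma_a-\sigma_b|$. By Stirling's formula the integrand is bounded by a polynomial times $\exp(-\frac\pi2(D(\lambda)+\sum_kE_k))$, where
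$$
E_k=\sum_{a,b}|\sigma_{k+1,a}-\sigma_{k,b}|-D(\sigma_k)-D(\sigma_{k+1})=\int_\R\beta_k(v)(\beta_k(v)-1)\,dv .
$$
Here $\beta_k(v)=\#\{a:\sigma_{k+1,a}\le v\}-\#\{b:\sigma_{k,b}\le v\}$ is an integer, so the last integrand is nonnegative. It is at least $2$ between the convex hull of the numbers $\sigma_{k+1,a}$ and any $\sigma_{k,b}$ lying outside that hull. This proves the bound.

For $\eps>0$ consider the kernel
$$
\mathcal Q_\eps(x,y)=\int_{\R^n}e^{-\eps|\lambda|^2/2}f(\lambda)\,\Psi^{(n)}_\lambda(x)\,\overline{\Psi^{(n)}_\lambda(y)}\,s_n(\lambda)\,d\lambda .
$$
Substitute \eqref{KL} for every Whittaker function, including $f$ in the second case. By the bound above, the resulting multiple integral converges absolutely. Insert a factor $e^{-\eta|\sigma|^2/2}$, $\eta>0$, for each new variable $\sigma$. We obtain a positive multiple of an integral \eqref{MB}, with the following data.

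The group $K$ is the product of $U(n)$ and of one factor $U(k)$ for each new variable in $\R^k$. The Euclidean product is scaled on each factor according to its Gaussian. The function $\Psi^{(n)}_\lambda(x)$ contributes the representation $\bigoplus_{k<n}{\rm Hom}(\C^k,\C^{k+1})$, and the conjugate function contributes the dual chain. In the first case $f$ contributes $\rho$. In the second it contributes $\bigoplus_{k<N}{\rm Hom}(\C^k,\C^{k+1})$, with $U(n)$ acting on $\C^N$ through $\rho$. The remaining exponential is $e^{i(\zeta,\sigma)}$ with $\zeta$ central.

By Theorem \ref{pos} this integral is positive. Letting $\eta\to0$ gives $\mathcal Q_\eps(x,y)\ge0$. Thus for nonnegative $u,v\in C_c(\R^n)$,
$$
\la v,\mathcal Q_fu\ra=\lim_{\eps\to0}\int e^{-\eps|\lambda|^2/2}f\,\hat u\,\overline{\hat v}\,s_n\,d\lambda
=\lim_{\eps\to0}\iint v(x)\mathcal Q_\eps(x,y)u(y)\,dx\,dy\ge0 .
$$
Since $\mathcal Q_f$ is bounded, this proves the theorem. $\Box$

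\begin{rem}
Over a $p$-adic field the Whittaker functions are characters of irreducible representations $V_\kappa$ of $GL_n(\C)$ \cite{Sh}. The matrix entries of the two operators are then the multiplicities in ${\rm Sym}^k(\rho)\otimes V_\kappa$ and in $V'\otimes V_\kappa$, where $V'$ is an irreducible representation of $GL_N(\C)$ restricted along $\rho$. Theorem \ref{toda} says that their Archimedean counterparts are also nonnegative. The same proof applies to products of general linear groups.
\end{rem}

\section{Hecke operators via holomorphic disks}

Let $G$ be a connected split reductive group over $\R$ with split maximal torus $T$. Let $K$ be the compact form of the dual group. Then $\ft=X^*(T)\otimes\R$, and we identify it with ${\rm Lie}\,T(\R)$ by the Euclidean product. In this section $\delta\in\ft$ is the half-sum of the positive roots of $G$.

Let $F$ be $\R$ or $\C$, and put $d=[F:\R]$. Choose a compact form $U_\C\subset G(\C)$ such that $U_\R=U_\C\cap G(\R)$ is maximal compact in $G(\R)$ and $\ft\subset i\,{\rm Lie}\,U_\C$. The spherical functions of $G(F)$ are
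\begin{equation}\label{sph}
\Phi^F_\lambda(g)=\int_{U_F}e^{(\lambda-d\delta,\,H(gu))}\,du,\qquad\lambda\in\ft_\C ,
\end{equation}
where $g\in U_Fe^{H(g)}N(F)$ is the Iwasawa decomposition \cite{He}. A $U_F$-biinvariant measure $b$ is a Hecke operator, with eigenvalue $\int\Phi^F_\lambda\,db$. The $L$-factor of the spherical representation with parameter $\lambda$ is
\begin{equation}\label{LF}
L_F(s,\lambda,\rho)=\prod_\theta(d\pi)^{-(ds+\theta(\lambda))/2}\,\Gamma\Big(\frac{ds+\theta(\lambda)}2\Big).
\end{equation}

\subsection{Coadjoint orbits as Hecke operators}

For $x\in\fp$ let $O_x(\lambda)=\int_Ke^{({\rm Ad}_kx,\lambda)}dk$ be the normalized equivariant volume of the orbit of $x$. We attach to the orbit a compactly supported positive biinvariant measure $\Sigma_x^F$ on $G(F)$. We may assume that $x\in\ft$ is dominant.

For $F=\C$, let $\Sigma_x^\C$ be the invariant measure on $U_\C e^xU_\C$ of mass $O_x(2\delta)$.

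For $F=\R$, let ${\rm Lie}\,G(\R)={\rm Lie}\,U_\R\oplus\mathfrak s$ be the Cartan decomposition. By Mostow's theorem \cite{Mo}, each $g\in G(\C)$ is uniquely a product $e^Ye^{X}u$ with $Y\in i\,{\rm Lie}\,U_\R$, $X=X(g)\in\mathfrak s$ and $u\in U_\C$, and the factors depend continuously on $g$. Take the image of the Haar probability measure of $U_\C$ under the map
$$
u\mapsto\exp\big(2X(ue^{x/2})\big)\in G(\R).
$$
Average it on both sides over $U_\R$ and multiply by $O_x(\delta)$. The result is $\Sigma_x^\R$.

\begin{prop}\label{orb}
For all $x\in\fp$ and $\lambda\in\ft_\C$ we have $\int\Phi_\lambda^F\,d\Sigma_x^F=O_x(\lambda)$.
\end{prop}

This is a restatement of formulas of Harish-Chandra and Flensted-Jensen \cite{He}, \cite{FJ}. We include a short proof.

\medskip
\proof By Harish-Chandra's formula, $O_x(\lambda)$ is a constant multiple of
$$
\frac{\sum_w{\rm sgn}(w)e^{(w\lambda,x)}}{\prod_{\alpha>0}(\alpha,x)(\alpha,\lambda)} .
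$$
Comparing with the formula for the spherical functions of a complex group gives $\Phi^\C_\lambda(e^x)=O_x(\lambda)/O_x(2\delta)$. This is the claim for $F=\C$. Comparing with the Weyl character and dimension formulas gives
\begin{equation}\label{char}
\frac{\tr(e^x,V_\Lambda)}{\dim V_\Lambda}=\frac{O_x(\Lambda+\delta)}{O_x(\delta)}
\end{equation}
for the irreducible representation $V_\Lambda$ of $G(\C)$ with highest weight $\Lambda$.

Let $F=\R$, and let $\Lambda$ be twice a dominant character of $T$. Give $V_\Lambda$ a $U_\C$-invariant Hermitian product. By the Cartan--Helgason theorem \cite{He} there is a $U_\R$-fixed unit vector $v\in V_\Lambda$, and $\la v,gv\ra=\Phi^\R_{\Lambda+\delta}(g)$ for $g\in G(\R)$. For $g=e^Ye^Xu$ we have $e^Yv=v$, so $\|g^*v\|^2=\la v,e^{2X}v\ra$. Hence, by Schur orthogonality and \eqref{char},
$$
\int\Phi^\R_{\Lambda+\delta}\,d\Sigma_x^\R=O_x(\delta)\int_{U_\C}\|e^{x/2}u^{-1}v\|^2du
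=O_x(\delta)\frac{\tr(e^x,V_\Lambda)}{\dim V_\Lambda}=O_x(\Lambda+\delta).
$$
As functions of $\lambda$, both sides of the desired identity are Laplace transforms of compactly supported measures on $\ft$; for the left side this follows from \eqref{sph}. The functions $e^{(\Lambda,\cdot)}$ span a unital algebra that separates points. By the Stone--Weierstrass theorem the two measures coincide. $\Box$

\subsection{The basic function}

Let $(\rho,V)$ be any representation of the dual group and let $s>0$ be a number. Take the Gaussian holomorphic disk $\vp$ of Section 2.1, with the operator $s$ there equal to $ds/2$. Let $\mu_\infty$ be its renormalized moment map, and put
$$
x(\vp)=-\tfrac12\big(\mu_\infty+\tau\log(d\pi)\big)\in\fp .
$$

\begin{te}\label{hecke}
The positive biinvariant measure
$$
b_{\rho,s}=L_F(s,0,\rho)\;\E\big[\Sigma^F_{x(\vp)}\big]
$$
on $G(F)$ is a Hecke operator whose eigenvalue is the $L$-factor. More precisely, if $ds+{\rm Re}\,\theta(\lambda)>0$ for all weights $\theta$, then
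$$
\int_{G(F)}\Phi_\lambda^F\,db_{\rho,s}=L_F(s,\lambda,\rho),
$$
and the integral converges absolutely.
\end{te}

\proof The law of $x(\vp)$ is $K$-invariant. By \eqref{free},
$$
\E\,O_{x(\vp)}(\lambda)=\E\,e^{(\lambda,x(\vp))}=L_F(s,\lambda,\rho)/L_F(s,0,\rho).
$$
For real $\lambda$ the function $\Phi^F_\lambda$ is positive, and the claim follows from Proposition \ref{orb} and Tonelli's theorem. In general $|\Phi^F_\lambda|\le\Phi^F_{{\rm Re}\,\lambda}$, so Fubini's theorem applies. $\Box$

\medskip
Suppose that $\rho$ has finite kernel. Then $L_F(s,\lambda,\rho)$ decays exponentially for $\lambda\in i\ft$. Let $d\varpi$ be the spherical Plancherel measure. The continuous function
$$
\ell_{\rho,s}(g)=\int_{i\ft}L_F(s,\lambda,\rho)\,\Phi^F_{-\lambda}(g)\,d\varpi(\lambda)
$$
is the Archimedean basic function of \cite{Ge}, \cite{Lu}, up to a positive character of $G(F)$.

\begin{cor}
We have $b_{\rho,s}=\ell_{\rho,s}(g)\,dg$. In particular the basic function is nonnegative.
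\end{cor}

\proof Let $f$ be a smooth biinvariant function of compact support. Then $f=\int\hat f(\lambda)\Phi^F_\lambda\,d\varpi(\lambda)$, where $\hat f(\lambda)=\int f\,\Phi^F_{-\lambda}\,dg$ decays rapidly on $i\ft$. There $|\Phi^F_\lambda|\le\Phi^F_0$, and $\Phi^F_0$ is integrable with respect to $b_{\rho,s}$. By Fubini's theorem and Theorem \ref{hecke},
$$
\int f\,db_{\rho,s}=\int\hat f(\lambda)L_F(s,\lambda,\rho)\,d\varpi(\lambda)=\int f\,\ell_{\rho,s}\,dg .
$$
Both measures are biinvariant, so they coincide. $\Box$

\section{Conclusion}

The space of holomorphic disks does at Archimedean places what the symmetric algebra does at finite ones. It produces the $L$-factor, it produces the Hecke operator with that eigenvalue, and after gauging it shows that the Archimedean analogs of multiplicities are positive. We close with three open problems.

The first is the limit $\eps\to0$. When $K$ acts freely on the level set of the moment map and the quotient is Fano, one would like the measures $I\,d\Prob$ to converge, after normalization, to a measure on disks in the quotient.

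The second is Theorem \ref{toda} for the other root systems. Our proof uses the presentation of the flag variety of $GL_n$ as a quotient of a vector space. In other types one would have to work with disks in a singular cone, where the Gaussian estimates of Lemma \ref{small} are not available.

The third is the three-dimensional theory of \cite{GLO}, in which $\Gamma$ is replaced by its $q$-deformation. We do not know what takes the place of the density \eqref{Im} there.

\section{Appendix: Gaussian integrals}

Let $F$ be a polynomial of degree at most four in Gaussian variables. Hypercontractivity \cite{Ja} gives
\begin{equation}\label{hyper}
\|F\|_{L^p}\le C_p\|F\|_{L^1}\quad(p<\infty),\qquad
\Prob\big(|F|>t\|F\|_{L^2}\big)\le C_2'\,e^{-c\sqrt t},
\end{equation}
with constants independent of $F$ and of the number of variables.

For a Hilbert--Schmidt operator $X\ge0$ with eigenvalues $x_i$, the regularized determinant $\det_2(1+X)=\prod(1+x_i)e^{-x_i}$ lies in $(0,1]$. It is continuous in the Hilbert--Schmidt norm \cite{Si}.

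It remains to evaluate the Berezin integral \eqref{P}. We write $\|\cdot\|_1$ for the trace norm.

\begin{lem}\label{ber}
Let $A$ be Hermitian and $B$ skew-symmetric.
\begin{enumerate}
\item[(i)] $|\CP(A,B)|\le\exp(\|A-1\|_1+\frac12\|B\|^2_\HS)$.
\item[(ii)] If $A>0$, then $\CP(A,B)=\det A\cdot\det(1+\tilde B^*\tilde B)^{1/2}$, where $\tilde B=(A^{-1/2})^TBA^{-1/2}$.
\end{enumerate}
\end{lem}

\proof A linear change of variables gives $\CP(g^*Ag,g^TBg)=|\det g|^2\,\CP(A,B)$. Let $A$ be diagonal with entries $a_i$, and expand the exponential. For a set $E$ of $2r$ indices,
$$
\prod_{i\in E}\chi^i\prod_{i\in E}\bar\chi^i=(-1)^r\prod_{i\in E}\bar\chi^i\chi^i .
$$
This sign cancels the sign in ${\rm Pf}(-\bar B_E)=(-1)^r\,\overline{{\rm Pf}\,B_E}$, where $B_E$ is the principal submatrix. So
\begin{equation}\label{pf}
\CP(A,B)=\sum_{|E|\ {\rm even}}|{\rm Pf}\,B_E|^2\prod_{i\notin E}a_i .
\end{equation}
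For $A=1$, a unitary $g$ brings $B$ to block-diagonal form with $2\times2$ blocks. Then \eqref{pf} gives
$$
\CP(1,B)=\det(1+B^*B)^{1/2}\le\exp\big(\tfrac12\|B\|_\HS^2\big).
$$
Taking $g=A^{-1/2}$ proves (ii). For (i), diagonalize $A$ by a unitary $g$ and use \eqref{pf} together with $|a_i|\le e^{|a_i-1|}$. $\Box$

\end{document}
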